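\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\EE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\bE}{\mathbb E}
\newcommand{\db}{d^\flat}
\newcommand{\ee}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The full Ericksen--Leslie system in two dimensions]{Existence and uniqueness in the energy class for the full Ericksen--Leslie system in two dimensions}
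\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nematic liquid crystals, Leslie stress, Oseen--Frank energy, weak solutions, uniqueness, conservation laws}
\subjclass[2020]{35Q35, 76A15, 35A02, 58E20}

\begin{abstract}
We study the Ericksen--Leslie system with a director of unit length, arbitrary positive Frank constants and any strictly dissipative Leslie stress, in a bounded planar domain or in the whole plane. Parodi's relation is not assumed. We first construct a global weak solution for all initial data of finite energy.

We then prove that it is the only weak solution whose energy never jumps up by the energy of a bubble. In particular, it is the only one with non-increasing energy. No second derivatives of the director and no local energy inequality are required of the competing solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the initial-boundary value problem for the flow of a nematic liquid crystal. A nematic is a liquid of elongated molecules which have no positional order but tend to point in a common direction. Distorting this direction costs elastic energy, and the viscosity of the liquid depends on the orientation of the molecules relative to the flow.

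The continuum theory is due to Ericksen \cite{Er} and Leslie \cite{Le}. Its unknowns are the velocity $u$, the pressure $\mathrm p$ and the director $d$, which takes values in the unit sphere $\Sp$. The elastic energy has the Oseen--Frank density $W=W(d,\nabla d)$, given by
\[
2W=k_1(\Div d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2+\kappa\big(\tr(\nabla d)^2-(\Div d)^2\big),
\]
where $k_1,k_2,k_3>0$. We write $(\nabla u)_{ij}=\partial_ju_i$, take divergences of matrices row by row, and set
\[
D=\tfrac12(\nabla u+\nabla u^T),\qquad R=\tfrac12(\nabla u-\nabla u^T),\qquad N=\partial_td+u\cdot\nabla d-Rd .
\]
Let $W_z,W_P$ be the derivatives of $W(z,P)$, and let $\Pi_d=I-d\otimes d$. The molecular field, the Ericksen stress and the Leslie stress are
\begin{align*}
h&=\Pi_d(\Div W_P-W_z),\qquad\qquad \sigma^E=-(\nabla d)^TW_P,\\
\sigma^L&=\alpha_1(d\cdot Dd)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4D+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd .
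\end{align*}
With $\gamma_1=\alpha_3-\alpha_2$ and $\gamma_2=\alpha_6-\alpha_5$, the equations read
\begin{equation}\label{EL}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla\mathrm p=\Div(\sigma^L+\sigma^E),\\
\gamma_1N+\gamma_2\Pi_dDd=h,\\
\Div u=0,\qquad |d|=1 .
\end{cases}
\end{equation}

We consider the usual two-dimensional version (see \cite{HLW}). The fields do not depend on $x_3$, the velocity is $(u_1,u_2,0)$, and the first two components of the momentum equation are kept. The director still ranges over $\Sp$. The domain $\Omega\subset\R^2$ is of one of two kinds:
\begin{itemize}
\item $\Omega$ is bounded and smooth, and $u=0$, $d=\db$ on $\partial\Omega$, where $\db\in H^2(\Omega;\R^3)$ is given and $|\db|=1$ on $\partial\Omega$;
\item $\Omega=\R^2$, and the value of $d$ at infinity is a constant $\db\in\Sp$.
\end{itemize}
Let $\mathsf H$ and $\mathsf V$ be the closures in $L^2$ and in $H^1$ of the divergence-free fields of $C_c^\infty(\Omega;\R^2)$, and put
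\[
\cS=\{d\in\db+H^1_0(\Omega;\R^3):\ |d|=1\text{ a.e.}\}.
\]
The last term of $W$ is a null Lagrangian. A change of $\kappa$ adds a constant to $\int W$ on $\cS$, leaves $h$ unchanged and only modifies the pressure. As in \cite{HKL}, we therefore take $\kappa=\min k_i$. Then $2W(z,P)\ge\kappa|P|^2$ for $|z|=1$.

The energy and the dissipation are
\[
\EE(t)=\int_\Omega\tfrac12|u|^2+W(d,\nabla d),\qquad \mathfrak D(t)=\int_\Omega\mathcal D(d,D,N),
\]
where
\[
\mathcal D=\alpha_1(d\cdot Dd)^2+\alpha_4|D|^2+(\alpha_5+\alpha_6)|Dd|^2+(\alpha_2+\alpha_3+\gamma_2)N\cdot Dd+\gamma_1|N|^2 .
\]
Our only hypothesis on the Leslie coefficients is that, for some $c>0$,
\begin{equation}\label{diss}
\mathcal D(d,D,N)\ge c\,(|D|^2+|N|^2)
\end{equation}
for all $d\in\Sp$, $N\perp d$ and all planar, symmetric, trace-free $D$. This forces $\gamma_1>0$. Parodi's relation $\alpha_2+\alpha_3=\gamma_2$ is not needed.

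For a director which is only in $H^1$, the molecular field is the distribution
\begin{equation}\label{defh}
\langle h,\phi\rangle=-\frac{d}{ds}\Big|_{s=0}\int W(d_s,\nabla d_s),\qquad d_s=\frac{d+s\phi}{|d+s\phi|}.
\end{equation}
The next definition asks only for the regularity that $\EE$ and $\mathfrak D$ provide.

\begin{definition}\label{def}
A pair $(u,d)$ is a weak solution of \eqref{EL} on a time interval $I$ if:
\begin{itemize}
\item[(i)] $d(t)\in\cS$ for all $t$, and $(u,d-\db)$ is weakly continuous from $I$ to $\mathsf H\times H^1_0$;
\item[(ii)] $u\in L^2_{\rm loc}(I;\mathsf V)$ and $N\in L^2_{\rm loc}(I;L^2)$;
\item[(iii)] the momentum equation holds against smooth, compactly supported, divergence-free test fields;
\item[(iv)] the director equation holds in the sense of distributions on $\Omega$ for almost every $t$.
\end{itemize}
It is called strong on a compact interval $I'\subset I$ if $d-\db\in L^2(I';H^2)$.
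\end{definition}

A \emph{bubble} is a non-constant map $n:\R^2\to\Sp$ with $\nabla n\in H^1(\R^2)$ and zero molecular field. We set
\[
E_*=\inf\Big\{\int_{\R^2}W(n,\nabla n):\ n\text{ is a bubble}\Big\},\qquad \inf\emptyset=+\infty .
\]
This quantity depends only on the Frank constants and is positive (Appendix~\ref{app:comp}). If $k_1=k_2=k_3=k$, bubbles are harmonic spheres and $E_*=4\pi k$. Our main result is the following.

\begin{theorem}\label{main}
Let $k_1,k_2,k_3>0$, assume \eqref{diss}, and let $(u_0,d_0)\in\mathsf H\times\cS$.
\begin{itemize}
\item[(a)] There are a weak solution $(u,d)$ on $[0,\infty)$ with initial value $(u_0,d_0)$ and times $0=T_0<T_1<\dots<T_{\ell+1}=\infty$, with $0\le\ell\le\EE(0)/E_*$, such that the following holds. On each compact subinterval of $[T_j,T_{j+1})$ the solution is strong, $\EE$ is absolutely continuous and $\EE'=-\mathfrak D$. Moreover
\[
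\EE(T_j)\le\lim_{t\uparrow T_j}\EE(t)-E_*\qquad(1\le j\le\ell).
\]
\item[(b)] A weak solution on $[0,T)$ with the same initial value coincides with $(u,d)$ if its energy satisfies
\begin{equation}\label{jump}
\limsup_{t\downarrow s}\EE(t)<\EE(s)+E_*\qquad\text{for all }s\in[0,T).
\end{equation}
\item[(c)] A weak solution on $[0,T)$ with the same initial value, and with $\EE(t)+\int_0^t\mathfrak D\le\EE(0)$ for all $t$, coincides with $(u,d)$ on $[0,\min\{T,T_1\})$.
\end{itemize}
\end{theorem}

Thus there is exactly one global weak solution with non-increasing energy. Also, a weak solution with $\sup_t\EE(t)<E_*$ is determined by its initial value and obeys the energy identity, with no further condition.

Some condition like \eqref{jump} is unavoidable. Take equal Frank constants, the disc, $u=0$ and a corotational solution $d$ of the harmonic map flow. Both stresses then have radial divergence, which the pressure absorbs. Hence the singular solutions of \cite{CDY} and the non-unique solutions of \cite{BDV,To} also solve \eqref{EL}.

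The proof of uniqueness meets two difficulties.
\begin{itemize}
\item The system is quasilinear, and the data are critical for its scaling. The equation for the difference of two strong solutions contains terms of size $|d-\tilde d|\,|\nabla\tilde u|$, while the energy does not control $d-\tilde d$ in $L^\infty$.
\item The dissipation controls $h$, but not $\nabla^2d$. For unequal Frank constants, the equation $h\in L^2$ is a non-diagonal elliptic system with quadratic growth. General systems with such growth have bounded discontinuous solutions in the plane \cite{Fh}.
\end{itemize}

We handle the first one by measuring the difference in a norm weaker than the natural one. This principle is well known, see \cite{FLT,Mo} for the Navier--Stokes equations and \cite{LTX,DZ,DS} for complex fluids. As in \cite{Mo}, we change the integrability in time and not the number of derivatives, so the boundary causes no trouble. The energy estimate is a maximal regularity estimate in $L^2$, and an argument of Shneiberg \cite{Sn} extends it to $L^p$ in time for some $p<2$.

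The second difficulty is removed by an elliptic result.

\begin{theorem}\label{ell}
If $d\in\cS$ has molecular field $h\in L^2(\Omega)$, then $d-\db\in H^2(\Omega)$.
\end{theorem}

For equal constants this belongs to the theory of H\'elein \cite{He} and Rivi\`ere \cite{Ri}. See also \cite{DF} for principal coefficients that depend on the space variable. Like Rivi\`ere, we turn the equation into a conservation law by means of a bounded frame. Our frame is almost orthonormal for an effective metric on the target, obtained by averaging the energy over directions.

The closest earlier results are the following. For equal Frank constants and a Newtonian viscous stress, existence was proved by Lin, Lin and Wang \cite{LLW} in bounded domains and by Hong \cite{Ho} in $\R^2$, and uniqueness by Lin and Wang \cite{LW}. In $\R^2$, Hong and Xin \cite{HX} treated unequal constants, Huang, Lin and Wang \cite{HLW} the Leslie stress, and Wang and Wang \cite{WW} both together. Uniqueness in $\R^2$ is due to Li, Titi and Xin \cite{LTX} and, for the full system, to Wang, Wang and Zhang \cite{WWZ}. In bounded domains, the system with Leslie stress has local strong solutions for regular data and natural boundary conditions on $d$, see \cite{HP,HLWi}. To our knowledge, Theorem~\ref{main} is new in two respects.
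\begin{itemize}
\item It gives global existence and uniqueness for the full system in bounded domains, for all initial data of finite energy.
\item The uniqueness theorems above compare solutions for which $\nabla^2d$ is square integrable away from singular times. Theorem~\ref{main}(b) makes no such assumption, so it is new in $\R^2$ as well. It plays the role that Freire's theorem \cite{Fr} plays for Struwe's solution \cite{St} of the harmonic map flow. For that flow, a threshold as in \eqref{jump} was conjectured by Topping \cite{To}, and obtained by Rupflin \cite{Ru} when the energy has locally bounded variation.
\end{itemize}
The use of elliptic regularity on time slices goes back to \cite{Fr,Ru}. We do not study higher regularity between singular times.

The rest of the paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:ex} reformulates the system and proves Theorem~\ref{main}(a).
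\item Section~\ref{sec:un} proves Theorem~\ref{main}(b) and (c).
\item Section~\ref{sec:reg} proves Theorem~\ref{ell}. From the earlier sections it uses only \S\ref{sec:ref}.
\item Appendices~\ref{app:comp} and \ref{app:tech} contain the postponed proofs. Appendix~\ref{app:lin} states the classical facts that we use.
\end{itemize}

\section{Existence of weak solutions}\label{sec:ex}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Constants may depend on $\Omega$, $\db$ and the material coefficients.

\subsection{Removing the constraint}\label{sec:ref}
We extend the system to $\R^3$-valued directors in such a way that the sphere is invariant, as is customary for harmonic maps \cite{Ha}. Fix $\chi\in C_c^\infty((\frac12,\frac32);[0,1])$ with $\chi=1$ on $[\frac34,\frac54]$. For $z\in\R^3$, $\hat z=z/|z|$ and $P\in\R^{3\times2}$, put
\[
\widetilde W(z,P)=\chi(|z|)\Big[W\Big(\hat z,\frac{\Pi_{\hat z}P}{|z|}\Big)+\tfrac12|P^T\hat z|^2\Big]+\tfrac12\big(1-\chi(|z|)\big)|P|^2=:\tfrac12A(z)P:P .
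\]
The symmetric operator $A(z)$ is uniformly positive definite, and it is bounded together with all its derivatives. Where $||d|-1|<\frac14$ we have
\begin{equation}\label{split}
\widetilde W(d,\nabla d)=W(\hat d,\nabla\hat d)+\tfrac12\big|\nabla|d|\big|^2 .
\end{equation}
Let
\[
\cH(d)=\Div(A(d)\nabla d)-\widetilde W_z(d,\nabla d).
\]
If $d$ is a unit $H^1$ field, the last term of \eqref{split}, evaluated at $d+s\phi$, has integral $O(s^2)$. By \eqref{defh}, it follows that $h=\cH(d)$. Also $\sigma^E=-(\nabla d)^TA(d)\nabla d$, because $W(d,\cdot)$ and $\widetilde W(d,\cdot)$ agree on matrices with tangent columns. For unit $H^2_{\rm loc}$ fields the chain rule gives
\begin{equation}\label{stress}
\Div(\sigma^E+WI)=-(\nabla d)^Th .
\end{equation}

Next, let $z\in\Sp$, $G\in\R^{2\times2}$ and $\mu\in\R^3$. Let $D$ and $R$ be the symmetric and skew parts of $G$, padded with zeros, and let $N=\gamma_1^{-1}\Pi_z(\mu-\gamma_2Dz)$. Define $\Sigma(z)[G,\mu]$ as the upper left $2\times2$ block of $\sigma^L(z,D,N)$, and set
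\[
\Theta(z)[G,\mu]=N+Rz+(\mu\cdot z)z .
\]
Since $\sigma^L:R=-(\gamma_1N+\gamma_2Dz)\cdot Rz=-\mu\cdot Rz$, we find
\begin{equation}\label{alg}
\Sigma:G+\Theta\cdot\mu=\mathcal D(z,D,N)+(\mu\cdot z)^2 .
\end{equation}
We extend the linear map $(\Sigma,\Theta)(z)$ to $z\in\R^3$ as $\chi(|z|)(\Sigma,\Theta)(\hat z)+(1-\chi(|z|))\,\mathrm{Id}$. By \eqref{diss},
\begin{equation}\label{coer}
\Sigma(z)[G,\mu]:G+\Theta(z)[G,\mu]\cdot\mu\ge c\,(|D|^2+|\mu|^2)\qquad\text{if }\tr G=0 .
\end{equation}
For unit directors $N\cdot d=h\cdot d=0$, and \eqref{EL} is equivalent to
\begin{equation}\label{ext}
\begin{cases}
\partial_tu+\nabla\mathrm p=\Div\big(\Sigma(d)[\nabla u,\cH(d)]-(\nabla d)^TA(d)\nabla d-u\otimes u\big),\\
\partial_td+u\cdot\nabla d=\Theta(d)[\nabla u,\cH(d)],\qquad \Div u=0 .
\end{cases}
\end{equation}

\subsection{Local strong solutions}
We use the spaces
\begin{gather*}
X_{-1}=\mathsf V'\times L^2,\qquad X_0=\mathsf H\times H^1_0,\qquad X_1=\mathsf V\times(H^2\cap H^1_0),\\
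\bE_p(T)=L^p(0,T;X_1)\cap W^{1,p}(0,T;X_{-1}).
\end{gather*}
The subspace of functions vanishing at $t=0$ is denoted by $\bE^0_p(T)$. For a given map $d$ and for $w=(v,e)$, define
\[
\cL_dw=\big(\partial_tv-\Div\Sigma(d)[\nabla v,\mu],\ \partial_te-\Theta(d)[\nabla v,\mu]\big),\qquad \mu=\sum_{\alpha,\beta}A^{\alpha\beta}(d)\partial_\alpha\partial_\beta e .
\]
Here $A^{\alpha\beta}$ are the $3\times3$ blocks of $A$, and the first component is read in $\mathsf V'$. With $\xi=(u,\nabla d)$, system \eqref{ext} takes the form
\begin{equation}\label{abs}
\cL_d(u,d)=\cN(u,d):=\big(\Div Q_1(d,\xi),\,Q_2(d,\xi)\big).
\end{equation}
The $Q_i(z,\cdot)$ are quadratic forms whose coefficients are bounded and Lipschitz in $z$. A strong solution on $[0,T]$ has $\xi\in L^4_tL^4_x$ by \eqref{interp}. Hence strong solutions are exactly the solutions of \eqref{abs} with $(u,d-\db)\in\bE_2(T)$ and $|d|=1$.

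The following linear result is proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lin}
There are $C>0$ and $p\in(\frac43,2)$ with the following property. If $T\le1$ and $\|\nabla d\|_{L^4(0,T;L^4)}+\|\partial_td\|_{L^2(0,T;L^2)}\le1$, then:
\begin{itemize}
\item[(i)] $\cL_d:\bE^0_2(T)\to L^2(0,T;X_{-1})$ is invertible, and $\|\cL_d^{-1}\|\le C$;
\item[(ii)] $\|w\|_{\bE_p(T)}\le C\|\cL_dw\|_{L^p(0,T;X_{-1})}$ for all $w\in\bE^0_p(T)$.
\end{itemize}
\end{lemma}

\begin{prop}\label{loc}
Every $(u_0,d_0)\in\mathsf H\times\cS$ is the initial value of a strong solution on some interval $[0,T]$. For every strong solution, $\EE$ is absolutely continuous and $\EE'=-\mathfrak D$.
\end{prop}

\begin{proof}
\emph{Fixed point.} Introduce the seminorm
\[
[u,d]_T=\|\partial_t(u,d)\|_{L^2(0,T;X_{-1})}+\|\nabla\xi\|_{L^2(0,T;L^2)}+\|\xi\|_{L^4(0,T;L^4)} .
\]
For $w\in\bE^0_2(T)$ we have $[w]_T\le C\|w\|_{\bE_2(T)}$, with $C$ independent of $T$. Let $U^*=(0,\db)+e^{-t\cA}(u_0,d_0-\db)$, where $\cA$ is the Stokes and heat operator of Appendix~\ref{app:lin}. Given $\eta>0$, we can choose $T\le1$ such that $[U^*]_T\le\eta$.

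Let $\mathcal B$ be the closed ball of radius $M\eta$ in $\bE^0_2(T)$. For $w\in\mathcal B$, put $(u,d)=U^*+w$ and
\[
\mathcal Fw=\cL_d^{-1}\big(\cN(u,d)-\cL_dU^*\big).
\]
If $(1+M)\eta$ is small, Lemma~\ref{lin}(i) applies and gives
\[
\|\mathcal Fw\|_{\bE_2(T)}\le C\eta+C(1+M)^2\eta^2 .
\]
We take $M=2C$ and then $\eta$ small. Then $\mathcal F$ maps $\mathcal B$ into itself.

Suppose that $w_n\rightharpoonup w$ in $\mathcal B$. By \eqref{trace} and Rellich's theorem, along a subsequence $(d_n,\xi_n)\to(d,\xi)$ almost everywhere, and $\mathcal Fw_n$ has a weak limit $w'$. The coefficients of $\cL_{d_n}$ converge boundedly and almost everywhere. The terms $Q_i(d_n,\xi_n)$ are bounded in $L^2_tL^2_x$ and converge almost everywhere, hence weakly. Passing to the limit in the linear equation gives $w'=\mathcal Fw$. So $\mathcal F$ is continuous for the weak topology of $\mathcal B$, which is compact and metrizable. The Schauder--Tychonoff theorem yields a solution of \eqref{abs}.

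\emph{The constraint.} Radial variations in \eqref{split} show that $\hat d\cdot\cH(d)=\Delta|d|$ where $||d|-1|<\frac14$. This is a pointwise identity in $(d,\nabla d,\nabla^2d)$, so it holds almost everywhere on that set for $H^2_{\rm loc}$ maps. On the same set $\hat d\cdot\Theta(d)[G,\mu]=\hat d\cdot\mu$, and therefore $(\partial_t+u\cdot\nabla-\Delta)|d|=0$.

Let $\varrho=f(|d|)$, where $f$ is smooth, non-decreasing, constant near $0$ and near $\infty$, and $f(s)=s-1$ on $[\frac34,\frac54]$. Outside the set above we have $|\varrho|\ge\frac14$. Hence, almost everywhere,
\[
|(\partial_t+u\cdot\nabla-\Delta)\varrho|\le C|\varrho|\,V,\qquad V=|\nabla\xi|+|\xi|^2\in L^2_tL^2_x .
\]
Since $\varrho(t)\in H^1_0$, testing with $\varrho$ gives
\[
\tfrac12\tfrac{d}{dt}\|\varrho\|_2^2+\|\nabla\varrho\|_2^2\le C\|V\|_2\|\varrho\|_2\|\nabla\varrho\|_2 .
\]
As $\varrho(0)=0$, Gronwall's lemma shows that $\varrho=0$, that is, $|d|=1$.

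\emph{The energy identity.} We have $\frac{d}{dt}\int\widetilde W(d,\nabla d)=-\int\cH(d)\cdot\partial_td$. This is clear if $d-\db\in C^1([0,T];H^2\cap H^1_0)$, and it follows in general by density in $\bE_2(T)$. By \eqref{stress}, $\int\sigma^E:\nabla u=\int(u\cdot\nabla d)\cdot h$. We test the momentum equation with $u$ and use \eqref{alg}:
\[
\EE'=-\int\big(\Sigma:\nabla u+\Theta\cdot h\big)=-\mathfrak D .\qedhere
\]
\end{proof}

\subsection{Continuation}
The next proposition says that $h$ controls $\nabla^2d$ as long as there is not enough energy to form a bubble. Its proof, which relies on Theorem~\ref{ell}, is given in Appendix~\ref{app:comp}.

\begin{prop}\label{comp}
Let $d_j,d\in\cS$, with $d_j-d\rightharpoonup0$ in $H^1_0$ and $h_j=\cH(d_j)\in L^2$. If
\begin{equation}\label{gap}
\limsup_{j\to\infty}\int_\Omega W(d_j,\nabla d_j)<\int_\Omega W(d,\nabla d)+E_*,
\end{equation}
then the sequence $\|d_j-\db\|_{H^2}/(1+\|h_j\|_2)$ is bounded.
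\end{prop}

\begin{lemma}\label{ws}
Let $(u,d)$ be a weak solution on a compact interval $I$, and let $s$ be an endpoint of $I$. If $\limsup_{I\ni t\to s}\EE(t)<\EE(s)+E_*$, then $(u,d)$ is strong on a neighbourhood of $s$ in $I$.
\end{lemma}

\begin{proof}
By the director equation, $h\in L^2(I;L^2)$. It suffices to find $C$ such that $\|d(t)-\db\|_{H^2}\le C(1+\|h(t)\|_2)$ for all $t$ near $s$ with $h(t)\in L^2$. If there were no such $C$, the quotient of the two sides would be unbounded along a sequence $t_j\to s$. By weak continuity, $d(t_j)-d(s)\rightharpoonup0$ and $\liminf\|u(t_j)\|_2\ge\|u(s)\|_2$. So \eqref{gap} holds, and Proposition~\ref{comp} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Strong solutions are unique by Proposition~\ref{su} below, whose proof uses only Lemma~\ref{lin}. Thus Proposition~\ref{loc} gives a maximal strong solution on some $[0,T_1)$. Suppose that $T_1<\infty$.

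By the energy identity, $\xi$ is bounded in $L^2$, and $\nabla u,N\in L^2(0,T_1;L^2)$. For each divergence-free test field $\phi$, the derivative of $\int u\cdot\phi$ is then in $L^2(0,T_1)$. So $u(t)$ has a weak limit as $t\uparrow T_1$. Next, multiply
\[
d(t)-d(s)=\int_s^t(N+Rd-u\cdot\nabla d)
\]
by $d(t)-d(s)$, which is bounded by $2$, and integrate over $\Omega$. This gives $\|d(t)-d(s)\|_2^2\le C|t-s|$. Hence $d(t)$ also has a weak limit, which lies in $\cS$.

With these limits as values at $T_1$, the pair $(u,d)$ is a weak solution on $[0,T_1]$. If $\lim_{t\uparrow T_1}\EE(t)<\EE(T_1)+E_*$, it is strong on $[0,T_1]$ by Lemma~\ref{ws}. Proposition~\ref{loc} then extends it, against maximality. So the energy drops by at least $E_*$ at $T_1$.

We restart from $(u(T_1),d(T_1))$ and repeat. Since $\EE\ge0$, at most $\EE(0)/E_*$ restarts occur. The resulting pair is weakly continuous, so the equations hold across each $T_j$.
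\end{proof}

\section{Uniqueness of weak solutions}\label{sec:un}

We first compare two strong solutions, in the space $\bE_p$ with the exponent $p<2$ of Lemma~\ref{lin}. Define $q$ and $r$ by
\[
\frac1q=\frac1p-\frac12,\qquad \frac1r=\frac1p-\frac14 .
\]
The gain from taking $p<2$ is the $L^\infty$ bound in the next lemma, which fails for $p=2$.

\begin{lemma}\label{emb}
For $w=(v,e)\in\bE^0_p(T)$, and with $C$ independent of $T$,
\[
\|e\|_{L^q(0,T;L^\infty)}+\|(v,\nabla e)\|_{L^r(0,T;L^4)}\le C\|w\|_{\bE_p(T)} .
\]
\end{lemma}

\begin{proof}
Let $f=(\partial_t+\cA)w$. Duhamel's formula, \eqref{interp} and \eqref{semi} give
\[
\|e(t)\|_\infty\le C\int_0^t\frac{\|f(s)\|_{X_{-1}}}{(t-s)^{1/2}}\,ds,\qquad
\|(v,\nabla e)(t)\|_4\le C\int_0^t\frac{\|f(s)\|_{X_{-1}}}{(t-s)^{3/4}}\,ds .
\]
The Hardy--Littlewood--Sobolev inequality in time concludes the proof.
\end{proof}

\begin{prop}\label{su}
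Two strong solutions with the same initial value coincide.
\end{prop}

\begin{proof}
By continuity in time, it is enough to prove this on some small interval $[0,T]$. Let $(u,d)$ and $(\tilde u,\tilde d)$ be the solutions. Their difference $w=(v,e)$ belongs to $\bE^0_2(T)\subset\bE^0_p(T)$, and \eqref{abs} gives
\[
\cL_dw=\cN(u,d)-\cN(\tilde u,\tilde d)+(\cL_{\tilde d}-\cL_d)(\tilde u,\tilde d).
\]
All coefficients are bounded and Lipschitz. Hence, for almost every time,
\[
\|\cL_dw\|_{X_{-1}}\le C\big(a\,\|(v,\nabla e)\|_4+b\,\|e\|_\infty\big),
\]
where
\[
a=\|\xi\|_4+\|\tilde\xi\|_4\in L^4(0,T),\qquad b=a^2+\|\nabla\tilde\xi\|_2\in L^2(0,T).
\]
For small $T$, Lemma~\ref{lin}(ii) applies. By H\"older's inequality and Lemma~\ref{emb},
\[
\|w\|_{\bE_p(T)}\le C\big(\|a\|_{L^4(0,T)}+\|b\|_{L^2(0,T)}\big)\|w\|_{\bE_p(T)} .
\]
The constant does not depend on $T$, so $w=0$ once $T$ is small enough.
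\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
Let $(\tilde u,\tilde d)$ be the competing solution, with energy $\tilde\EE$. Let $s$ be the supremum of the times $t<T$ such that it agrees with $(u,d)$ on $[0,t]$.

In case (b), suppose that $s<T$. By weak continuity the two solutions agree at time $s$. Both are strong on some interval $[s,s+\delta]$: the first by part (a), the second by \eqref{jump} and Lemma~\ref{ws}. By Proposition~\ref{su} they agree there, which contradicts the choice of $s$.

In case (c), suppose that $s<\min\{T,T_1\}$. The energy identity holds on $[0,s]$. Therefore, for $t>s$,
\[
\tilde\EE(t)\le\EE(0)-\int_0^s\mathfrak D=\tilde\EE(s).
\]
So \eqref{jump} holds at $s$, and the same contradiction follows.
\end{proof}

\section{Regularity of the director}\label{sec:reg}

We now prove Theorem~\ref{ell}. The main step is an interior bound on the oscillation.

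\begin{prop}\label{osc}
There are $\ee_1,C>0$, depending only on $A$, with the following property. If $d\in H^1(B_3;\Sp)$, $h=\cH(d)\in L^2(B_3)$ and
\[
\ee:=\|\nabla d\|_{L^2(B_3)}+\|h\|_{L^2(B_3)}\le\ee_1,
\]
then the essential oscillation of $d$ on $B_1$ is at most $C\ee$.
\end{prop}

\subsection{The effective metric}
Put $\omega=(\cos\theta,\sin\theta)$ and $\tau=(-\sin\theta,\cos\theta)$. We denote by $\av{\cdot}$ the mean over $\theta$, all other variables being fixed. Define $3\times3$ matrices $K(z,\theta)$ and $L(z,\theta)$ by
\[
Ka=\big(A(z)(a\otimes\tau)\big)\tau,\qquad La=\big(A(z)(a\otimes\omega)\big)\tau .
\]
The matrix $K$ is symmetric and uniformly positive definite. Set
\[
S=\av{K^{-1}}^{-1}\av{K^{-1}L},\qquad \Xi=K^{-1}(S-L),\qquad \cG a=a\otimes\omega+(\Xi a)\otimes\tau .
\]
These are the formulas for a laminate in homogenization theory \cite[Chapter 9]{Mi}. They give
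\begin{equation}\label{cell}
\av{\Xi}=0,\qquad (A\cG a)\tau=Sa,\qquad S\text{ independent of }\theta .
\end{equation}
The effective metric is
\[
g(z)(a,b)=\av{A\cG a:\cG b}.
\]
It is uniformly positive definite. All these objects are bounded together with their derivatives. By \eqref{cell},
\begin{equation}\label{orth}
\av{A\cG a:(b\otimes\omega+m\otimes\tau)}=g(a,b)\qquad\text{whenever }\av{m}=0 .
\end{equation}
Write $\partial_\phi$ for the derivative in $z$ in the direction $\phi$. Since $\partial_\phi\cG a=(\partial_\phi\Xi a)\otimes\tau$ and $\av{\partial_\phi\Xi}=0$, identity \eqref{orth} yields
\begin{equation}\label{env}
(\partial_\phi g)(a,b)=\av{(\partial_\phi A)\cG a:\cG b}.
\end{equation}

Define the matrix $M_\phi(z)$ by $g(a,M_\phi b)=\frac12(\partial_ag)(\phi,b)$. Define the operator $\Lambda_\phi(z)$ on $\R^{3\times2}$ by
\[
\Lambda_\phi P:P'=\tfrac12(\partial_\phi A)P:P'+AP:M_\phi P'-AP':M_\phi P .
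\]
It is linear in $\phi$, and the last two terms cancel when $P'=P$. Thus
\begin{equation}\label{diag}
\Lambda_\phi P:P=\widetilde W_z(z,P)\cdot\phi .
\end{equation}
We have $M_\phi\cG b=M_\phi b\otimes\omega+M_\phi\Xi b\otimes\tau$ with $\av{M_\phi\Xi b}=0$. So \eqref{orth} and \eqref{env} give
\[
\Gamma(\phi,a,b):=\av{\Lambda_\phi\cG a:\cG b}=\tfrac12\big[(\partial_\phi g)(a,b)+(\partial_ag)(\phi,b)-(\partial_bg)(\phi,a)\big].
\]
These are the Christoffel symbols of $g$. In particular,
\begin{equation}\label{metric}
\Gamma(\phi,a,\psi)+\Gamma(\psi,a,\phi)=(\partial_ag)(\phi,\psi).
\end{equation}

\subsection{A frame}
Let $d$ be as in Proposition~\ref{osc}, with $\ee\le1$, and let $\bar d$ be its mean on $B_3$. Choose a basis $(\phi_i)_{i=1}^3$ of $\R^3$ which is orthonormal for $g(\bar d)$. Fix $\mathsf T\in C_c^\infty(\R^3;\R^3)$ such that $\mathsf T\phi=\phi$ whenever $g(z)(\phi,\phi)\le2$ for some $z$.

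There exist $\Phi_i\in\phi_i+H^1_0(B_3;\R^3)$ such that
\begin{equation}\label{frame}
\Div J_i=0,\qquad J_i:=A(d)\nabla\Phi_i+\Lambda_{\mathsf T\Phi_i}(d)\nabla d,
\end{equation}
and $\|\nabla\Phi_i\|_{L^2(B_3)}+\|J_i\|_{L^2(B_3)}\le C\ee$. Indeed, replace $\mathsf T\Phi_i$ by $\mathsf T\Psi$ with $\Psi\in L^2(B_3)$. The Lax--Milgram lemma gives a solution with these bounds. The solution map is continuous on $L^2(B_3)$ by dominated convergence, and its range is relatively compact. Schauder's theorem provides a fixed point.

We shall see that the truncation $\mathsf T$ is inactive on $B_2$.

\subsection{Radial integrals}
Let $U=(d,\Phi_1,\Phi_2,\Phi_3)$, so that $\|\nabla U\|_{L^2(B_3)}\le C\ee$. Fix $x\in B_2$ and use polar coordinates $y=x+r\omega$. We write $\partial_r=\omega\cdot\nabla$ and $\partial_\tau=\tau\cdot\nabla$.

For $0<\delta<\frac14$, let $\zeta(r)$ be the continuous function which equals $0$ outside $(\delta,1)$, equals $1$ on $[2\delta,\frac12]$, and is affine on the two remaining intervals. Note that $\|\nabla\zeta\|_{L^2}\le C$. We write
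\[
f\simeq\tilde f\qquad\text{if}\qquad\Big|\int_{B_1(x)}\zeta\,(f-\tilde f)\,\frac{dy}{r}\Big|\le C\ee\quad\text{uniformly in $x$ and $\delta$.}
\]
A \emph{coefficient} is a function $b(U(y),\theta)$, where $b$ is smooth and bounded together with its first derivatives. Only finitely many such $b$ occur below, and they depend only on $A$. In the rest of this section, the letter $c$ denotes coefficients that do not depend on $\theta$.

\begin{lemma}\label{rules}
Let $J$ be a vector field with $\|J\|_{L^2(B_1(x))}+\|\Div J\|_{L^1(B_1(x))}\le C\ee$. Let $F$ be a function with $\|\nabla F\|_{L^2(B_3)}\le C\ee$.
\begin{itemize}
\item[(i)] $b\,J\cdot\tau\simeq\av b\,J\cdot\tau$ and $b\,\partial_rF\simeq\av b\,\partial_rF$.
\item[(ii)] If $\int_0^1\big|\int_{B_r(x)}\Div J\big|\frac{dr}{r}\le C\ee$, then $c\,J\cdot\omega\simeq0$. In particular $c\,\partial_\tau F\simeq0$.
\item[(iii)] If $\partial_rF\simeq0$ and $x$ is a Lebesgue point of $F$, then $|F(x)-\fint_{B_3}F|\le C\ee$.
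\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $b-\av b=\partial_\theta\psi$, where $\psi$ is a coefficient. Then
\[
\nabla\big(\zeta\psi(U,\theta)\big)=\zeta\,(b-\av b)\frac{\tau}{r}+\psi\nabla\zeta+\zeta\,\psi_U\nabla U .
\]
The function $\zeta\psi$ lies in $H^1_0\cap L^\infty$, so $|\int J\cdot\nabla(\zeta\psi)|\le C\|\Div J\|_{L^1}$. The last two terms above are bounded in $L^2$. This proves the claim on $J$. For $J=(-\partial_2F,\partial_1F)$ we have $J\cdot\tau=\partial_rF$ and $J\cdot\omega=-\partial_\tau F$, which gives the claims on $F$ here and in (ii).

(ii) Subtract from $c(U)$ its mean on the circle $\partial B_r=\partial B_r(x)$. Poincar\'e's inequality on this circle gives, for almost every $r$,
\[
\Big|\int_{\partial B_r}c(U)J\cdot\omega\Big|\le C\Big|\int_{B_r}\Div J\Big|+Cr\|\nabla U\|_{L^2(\partial B_r)}\|J\|_{L^2(\partial B_r)} .
\]
Multiply by $\zeta/r$ and integrate. This is the argument behind Wente's inequality \cite{We}.

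(iii) The integral $\int\zeta\,\partial_rF\,\frac{dy}r=-\iint\zeta'F\,dr\,d\theta$ is $2\pi$ times the difference of two averages of $F$. The average over $\{\delta<r<2\delta\}$ tends to $F(x)$ as $\delta\to0$. The average over $\{\frac12<r<1\}$ is within $C\ee$ of $\fint_{B_3}F$, by Poincar\'e's inequality.
\end{proof}

Part (i) applies to the rows of $A(d)\nabla d$, since their divergence $h+\widetilde W_z$ has $L^1$ norm at most $C\ee$. Parts (i) and (ii) apply to the rows of $J_i$. From now on $A$, $\cG$, $g$, $\Gamma$ and the other matrices are evaluated at $z=d(y)$.

\begin{lemma}\label{eff}
For vector-valued coefficients $c=c(U)$,
\begin{align}
g(\partial_rd,c)&\simeq c\cdot(A\nabla d)\omega,\label{e1}\\
g(\partial_r\Phi_i,c)+\Gamma(\mathsf T\Phi_i,\partial_rd,c)&\simeq0 .\label{e2}
\end{align}
\end{lemma}

\begin{proof}
Let $F$ be $d$ or $\Phi_i$. By the symmetry of $A$ and \eqref{cell},
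\[
A\nabla F:\cG c=\partial_rF\cdot(A\cG c)\omega+\partial_\tau F\cdot Sc .
\]
Lemma~\ref{rules}(i),(ii) and \eqref{orth} give
\begin{equation}\label{e3}
A\nabla F:\cG c\simeq g(\partial_rF,c).
\end{equation}
On the other hand, $A\nabla d:\cG c=c\cdot(A\nabla d)\omega+\Xi c\cdot(A\nabla d)\tau$. The last term is $\simeq0$ because $\av\Xi=0$. This proves \eqref{e1}.

Next we show that $\nabla d$ may be replaced by $\cG\partial_rd$. We have
\[
\nabla d-\cG\partial_rd=m\otimes\tau,\qquad m=\partial_\tau d-\Xi\,\partial_rd,\qquad Km=(A\nabla d)\tau-S\,\partial_rd .
\]
By Lemma~\ref{rules}, the formula for $m$ gives $c'\cdot m\simeq0$ for every $\theta$-independent coefficient $c'$. The formula for $Km$ gives $b\cdot Km\simeq\av b\cdot Km$ for every coefficient $b$. Given $b$, choose $c'=\av{K^{-1}}^{-1}\av{K^{-1}b}$. Then $\av{K^{-1}(b-c')}=0$, and therefore
\[
b\cdot m=c'\cdot m+K^{-1}(b-c')\cdot Km\simeq0 .
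\]
Using Lemma~\ref{rules}(i) once more, we obtain
\begin{equation}\label{e4}
\Lambda_{\mathsf T\Phi_i}\nabla d:\cG c\simeq\Lambda_{\mathsf T\Phi_i}\cG\partial_rd:\cG c\simeq\Gamma(\mathsf T\Phi_i,\partial_rd,c).
\end{equation}
Finally, $J_i:\cG c=c\cdot J_i\omega+\Xi c\cdot J_i\tau\simeq0$, since $\Div J_i=0$. Together with \eqref{frame}, \eqref{e3} and \eqref{e4}, this is \eqref{e2}.
\end{proof}

Relation \eqref{e2} says that, on average, the frame is parallel for $g$ along rays. This is what keeps it almost orthonormal.

\begin{proof}[Proof of Proposition~\ref{osc}]
\emph{Step 1: the frame is bounded and invertible.} Let $Z_{ij}=g(d)(\Phi_i,\Phi_j)-\delta_{ij}$. Let $\beta$ be smooth and non-decreasing, with $\beta(s)=s$ for $s\le\frac12$ and $\beta$ constant on $[1,\infty)$. Put
\[
F=\beta(|Z|^2),\qquad c_i=4\beta'(|Z|^2)\sum_jZ_{ij}\Phi_j .
\]
Where $\beta'(|Z|^2)\ne0$ we have $g(\Phi_i,\Phi_i)\le2$, hence $\mathsf T\Phi_i=\Phi_i$, for all $i$. It follows that $F$ and the $c_i$ are coefficients. By \eqref{metric} and \eqref{e2},
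\[
\partial_rF=\sum_i\big[g(\partial_r\Phi_i,c_i)+\Gamma(\mathsf T\Phi_i,\partial_rd,c_i)\big]\simeq0 .
\]
As a function of $U$, the quantity $F$ is Lipschitz and vanishes at $(\bar d,\phi_1,\phi_2,\phi_3)$. So $\fint_{B_3}F\le C\ee$ by Poincar\'e's inequality. Lemma~\ref{rules}(iii) gives $F\le C\ee$ almost everywhere on $B_2$.

If $\ee_1$ is small, we conclude that $|Z|\le\frac12$ on $B_2$. There $\mathsf T\Phi_i=\Phi_i$, and the matrix $(\Phi_1,\Phi_2,\Phi_3)$ stays in a fixed compact set of invertible matrices.

\emph{Step 2: a conservation law.} On $B_2$ define $Y_i=(A\nabla d)^T\Phi_i$. Since $\Phi_i\in H^1\cap L^\infty(B_2)$, we may use the product rule. By \eqref{diag} and \eqref{frame},
\[
\Div Y_i=(h+\widetilde W_z)\cdot\Phi_i+A\nabla\Phi_i:\nabla d=h\cdot\Phi_i+J_i:\nabla d .
\]
Now let $x\in B_1$, and let $d_r$ be the mean of $d$ on $\partial B_r(x)$. As $\Div J_i=0$, for almost every $r<1$,
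\begin{align*}
\Big|\int_{B_r(x)}\Div Y_i\Big|&\le C\int_{B_r(x)}|h|+\Big|\int_{\partial B_r(x)}(d-d_r)\cdot J_i\omega\Big|\\
&\le Cr\big(\ee+\|\nabla d\|_{L^2(\partial B_r(x))}\|J_i\|_{L^2(\partial B_r(x))}\big).
\end{align*}
So Lemma~\ref{rules}(ii) applies to $Y_i$.

\emph{Step 3: conclusion.} Given a coordinate vector $a\in\R^3$, take $c=g(d)^{-1}a$. By Step 1, on $B_2$ we can write $c=\sum_ic^i(U)\Phi_i$ with scalar coefficients $c^i$. For $x\in B_1$, relation \eqref{e1} and Step 2 give
\[
\partial_r(a\cdot d)\simeq c\cdot(A\nabla d)\omega=\sum_ic^i\,Y_i\cdot\omega\simeq0 .
\]
By Lemma~\ref{rules}(iii), $|d-\bar d|\le C\ee$ almost everywhere on $B_1$.
\end{proof}

The passage from continuity to $H^2$ is classical. We include the proof in Appendix~\ref{app:tech}.

\begin{lemma}\label{boot}
If $d\in\cS\cap C(\overline\Omega)$ and $\cH(d)\in L^2(\Omega)$, then $d-\db\in H^2(\Omega)$.
\end{lemma}

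\begin{proof}[Proof of Theorem~\ref{ell}]
After rescaling, Proposition~\ref{osc} gives
\[
\osc_{B_\rho(x)}d\le C\big(\|\nabla d\|_{L^2(B_{3\rho}(x))}+\rho\|h\|_2\big)
\]
whenever $B_{3\rho}(x)\subset\Omega$ and $\rho$ is small. The right-hand side tends to zero with $\rho$, uniformly in $x$. So $d$ is continuous in $\Omega$.

At the boundary we follow the approach of Qing \cite{Qi}. Let $e=d-\db$ and $3\rho=\dist(x,\partial\Omega)$. Then
\[
|e(x)|\le\osc_{B_\rho(x)}d+\osc_{B_\rho(x)}\db+C\,\big\|e/\dist(\cdot,\partial\Omega)\big\|_{L^2(B_\rho(x))}.
\]
By Hardy's inequality, $e/\dist(\cdot,\partial\Omega)\in L^2(\Omega)$. Also $\db\in C(\overline\Omega)$. Thus $e(x)\to0$ as $x\to\partial\Omega$, and $d\in C(\overline\Omega)$. Lemma~\ref{boot} completes the proof.
\end{proof}

\appendix

\section{A compactness result}\label{app:comp}

We first check that $E_*>0$. Let $n$ be a bubble. Differentiate the equation $\cH(n)=0$ with respect to $x_\alpha$ and test with $\partial_\alpha n\in H^1$. This gives
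\[
\|\nabla^2n\|_{L^2}\le C\|\nabla n\|_{L^4}^2\le C\|\nabla n\|_{L^2}\|\nabla^2n\|_{L^2}.
\]
Since $\nabla^2n\ne0$, we obtain $\|\nabla n\|_{L^2}\ge1/C$.

\begin{proof}[Proof of Proposition~\ref{comp}]
By Theorem~\ref{ell}, $\lambda_j=\|d_j-\db\|_{H^2}$ is finite. Suppose that $\lambda_j/(1+\|h_j\|_2)\to\infty$ along a subsequence. Estimate \eqref{H2}, applied to $d_j-\db$, gives $\lambda_j\le C(1+\|h_j\|_2+\|\nabla d_j\|_4^2)$. Hence $\|\nabla d_j\|_4^2\ge\lambda_j/C$ for large $j$.

If $\Omega$ is bounded, we extend $d_j$ to $\R^2$ by an operator which is bounded on $L^\infty$, $H^1$ and $H^2$. Tile the plane by squares $Q$ of side $1/\lambda_j$. Sobolev's inequality on each square gives
\[
\sum_Q\|\nabla d_j\|_{L^4(Q)}^2\le C\big(\lambda_j\|\nabla d_j\|_{L^2(\R^2)}^2+\lambda_j^{-1}\|\nabla^2d_j\|_{L^2(\R^2)}^2\big)\le C\lambda_j .
\]
Since $\int_\Omega|\nabla d_j|^4\ge\lambda_j^2/C$, some square $Q_j$ satisfies $\|\nabla d_j\|^2_{L^4(Q_j\cap\Omega)}\ge\lambda_j/C$. Pick $x_j\in Q_j\cap\Omega$, and set
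\[
n_j(y)=d_j(x_j+y/\lambda_j),\qquad \Omega_j=\lambda_j(\Omega-x_j).
\]
The maps $n_j$ are bounded in $L^\infty$, their gradients are bounded in $H^1(\R^2)$, and
\[
\|\nabla n_j\|_{L^4(B_2\cap\Omega_j)}\ge1/C,\qquad \|\cH(n_j)\|_{L^2(\Omega_j)}=\|h_j\|_2/\lambda_j\to0 .
\]

Along a subsequence, $n_j\to n$ weakly in $H^2_{\rm loc}$, strongly in $W^{1,4}_{\rm loc}$ and locally uniformly. Also $\Omega_j$ converges to a set $\Omega_\infty$, which is the plane or a half-plane. On $\Omega_\infty$ the map $n$ is non-constant, with $|n|=1$, $\nabla n\in H^1$ and $\cH(n)=0$. If $\Omega_\infty=\R^2$, then $n$ is a bubble.

Suppose that $\Omega_\infty$ is a half-plane, with normal $\nu$. Since $\db$ is uniformly continuous, $n$ is constant on $\partial\Omega_\infty$. So $\nabla n=\partial_\nu n\otimes\nu$ there. The tensor $\sigma^E+WI$ of $n$ lies in $W^{1,1}(\Omega_\infty)$, and it is divergence-free by \eqref{stress}. Therefore
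\[
0=\int_{\partial\Omega_\infty}(\sigma^E+WI)\nu\cdot\nu=-\int_{\partial\Omega_\infty}W(n,\nabla n).
\]
Thus $\nabla n$ has zero trace, and the extension of $n|_{\Omega_\infty}$ by a constant is a bubble. In both cases $\int_{\Omega_\infty}W(n,\nabla n)\ge E_*$.

Finally, fix $\rho>0$ and let $\omega_j=\Omega\setminus B_{\rho/\lambda_j}(x_j)$. Since $d_j\to d$ locally in measure and the balls shrink, $\mathbf 1_{\omega_j}A(d_j)^{1/2}\nabla d_j\rightharpoonup A(d)^{1/2}\nabla d$ in $L^2(\Omega)$. The energy is scale invariant, so
\[
\liminf_j\int_\Omega W(d_j,\nabla d_j)\ge\int_\Omega W(d,\nabla d)+\int_{B_\rho\cap\Omega_\infty}W(n,\nabla n).
\]
Letting $\rho\to\infty$ contradicts \eqref{gap}.
\end{proof}

\section{Technical estimates}\label{app:tech}

\subsection{Proof of Lemma~\ref{lin}(i)}
Let $w=(v,e)\in\bE^0_2(T)$ and $f=(f_1,f_2)=\cL_dw$. Put
\[
\Psi=\tfrac12\int_\Omega|v|^2+A(d)\nabla e:\nabla e+|e|^2,\qquad \tilde\mu=\Div(A(d)\nabla e).
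\]
Then $\Psi$ is comparable to $\|w\|_{X_0}^2$, and $|\tilde\mu-\mu|\le C|\nabla d||\nabla e|$. We have
\begin{align*}
\Psi'+\int\big(\Sigma:\nabla v+\Theta\cdot\mu\big)={}&\langle f_1,v\rangle-\int\mu\cdot f_2+\int(\mu-\tilde\mu+e)\cdot\partial_te\\
&+\tfrac12\int\partial_t\big(A(d)\big)\nabla e:\nabla e .
\end{align*}
This holds for $w\in C^1([0,T];X_1)$. It extends by density, because the time integral of each term is continuous on $\bE_2(T)$.

By \eqref{coer} and Korn's identity $\|\nabla v+\nabla v^T\|_2^2=2\|\nabla v\|_2^2$, the integral on the left controls $\|\nabla v\|_2^2+\|\mu\|_2^2$. By \eqref{H2},
\[
\|w\|_{X_1}^2\le C\big(\|\nabla v\|_2^2+\|\mu\|_2^2+\|\nabla d\|_4^2\|\nabla e\|_4^2+\Psi\big).
\]
The equation gives $\|\partial_tw\|_{X_{-1}}\le C\|w\|_{X_1}+\|f\|_{X_{-1}}$. Young's inequality now yields
\[
\Psi'+c\|w\|_{X_1}^2\le C\Big(\|f\|_{X_{-1}}^2+\Psi+\big(\|\nabla d\|_4^2+\|\partial_td\|_2\big)\|\nabla e\|_4^2\Big).
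\]
Since $\|\nabla e\|_4^2\le C\Psi^{1/2}\|w\|_{X_1}$, we arrive at
\[
\Psi'+\tfrac c2\|w\|_{X_1}^2\le C\|f\|_{X_{-1}}^2+C\big(1+\|\nabla d\|_4^4+\|\partial_td\|_2^2\big)\Psi .
\]
Gronwall's lemma gives $\|w\|_{\bE_2(T)}\le C\|f\|_{L^2(0,T;X_{-1})}$.

The same bound holds, uniformly in $\lambda\in[0,1]$, when $A$ and $(\Sigma,\Theta)$ are replaced by $\lambda A+(1-\lambda)\mathrm{Id}$ and $\lambda(\Sigma,\Theta)+(1-\lambda)\mathrm{Id}$. These operators depend continuously on $\lambda$ in norm. For $\lambda=0$ we get $\partial_t+\cA-1$, which is invertible. The method of continuity concludes the proof.\qed

\subsection{Proof of Lemma~\ref{lin}(ii)}
This is a special case of Shneiberg's theorem \cite{Sn}. We give the argument to show that the constants are uniform.

Complexify the spaces and let $\mathcal T=\cL_d(\partial_t+\cA)^{-1}$. The coefficients of $\cL_d$ are bounded. By Appendix~\ref{app:lin}, $\mathcal T$ therefore has norm at most $M$ on $L^p(0,T;X_{-1})$ for $\frac43\le p\le4$. By part (i), $\|\mathcal Tf\|_{L^2}\ge m\|f\|_{L^2}$. The constants $M$ and $m>0$ do not depend on $T$ or $d$.

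Let $f$ be a simple function with $\|f\|_{L^p}=1$, and put $f_z(t)=f(t)\|f(t)\|^{pz-1}$. Then $\|f_{1/2}\|_{L^2}=1$. Choose a simple function $\psi$, with values in the dual of $X_{-1}$, such that $\|\psi\|_{L^2}=1$ and $|\int_0^T\langle\mathcal Tf_{1/2},\psi\rangle|\ge\frac34m$. Put $\psi_z(t)=\psi(t)\|\psi(t)\|^{1-2z}$.

For $s=\operatorname{Re}z$, the functions $f_z$ and $\psi_z$ have norm one in $L^{1/s}$ and $L^{1/(1-s)}$ respectively. So the entire function $H(z)=\int_0^T\langle\mathcal Tf_z,\psi_z\rangle$ is bounded by $M$ on the strip $\frac14\le s\le\frac34$. By Cauchy's estimate, $|H'|\le8M$ on $[\frac38,\frac58]$. Fix $p<2$ with $\frac1p-\frac12\le\min\{\frac18,\frac m{32M}\}$. Then
\[
\|\mathcal Tf\|_{L^p}\ge|H(1/p)|\ge m/2 .
\]
By density, $\|\mathcal Tf\|_{L^p}\ge\frac m2\|f\|_{L^p}$ for all $f$. It remains to take $f=(\partial_t+\cA)w$.\qed

\subsection{Proof of Lemma~\ref{boot}}
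Extend $e=d-\db$ by zero to a continuous function on $\R^2$. Let $B_*$ be a small ball on which $e$ oscillates by at most $\delta$, and let $B_{4\rho}\subset B_*$. Let $\bar e$ be the mean of $e$ on $B_{2\rho}$ if $B_{2\rho}\subset\Omega$, and let $\bar e=0$ otherwise. In both cases $|e-\bar e|\le\delta$ on $B_{2\rho}$.

Test the equation with $\eta^2(e-\bar e)$, where $\eta$ is a cut-off between $B_\rho$ and $B_{2\rho}$. For small $\delta$ the quadratic term is absorbed. Then apply the Sobolev--Poincar\'e inequality. If $B_{2\rho}\not\subset\Omega$, it is available because $e$ vanishes on a fixed fraction of $B_{4\rho}$. We obtain
\[
\fint_{B_\rho}|\nabla e|^2\le C\Big(\fint_{B_{4\rho}}|\nabla e|\Big)^2+C\fint_{B_{4\rho}}\mathbf 1_\Omega\big(|h|+|\nabla\db|^2\big).
\]
By Gehring's lemma, $\nabla d\in L^s_{\rm loc}(\overline\Omega)$ for some $s>2$.

If $s<4$, then
\[
\Div(A(d)\nabla e)=h+\widetilde W_z-\Div(A(d)\nabla\db),\qquad h+\widetilde W_z\in L^{s/2}_{\rm loc}(\overline\Omega).
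\]
Since $A(d)$ is continuous, $\nabla d\in L^{s_1}_{\rm loc}(\overline\Omega)$, where $\frac12-\frac1{s_1}=2(\frac12-\frac1s)$. After finitely many steps $\nabla d\in L^4_{\rm loc}(\overline\Omega)$. If $\Omega$ is bounded, \eqref{H2} ends the proof.

If $\Omega=\R^2$, we apply \eqref{H2} to $\eta e$ with $\eta\in C_c^\infty$. We get $d\in H^2_{\rm loc}$ and, using $|e|\le2$,
\[
\|\eta\nabla^2d\|_2\le C\big(\|h\|_2+\|e\|_{H^1}+\|\eta|\nabla d|^2\|_2\big),
\]
with $C$ depending on $\eta$ only through $\|\eta\|_{C^2}$. If $\eta$ is supported in $\{|x|>\rho\}$, the embedding $W^{1,1}\subset L^2$ gives
\[
\|\eta|\nabla d|^2\|_2\le C\|\nabla d\|_{L^2(|x|>\rho)}\big(\|\eta\nabla^2d\|_2+\|\nabla d\|_2\big).
\]
For large $\rho$ the term $\|\eta\nabla^2d\|_2$ is absorbed. Letting $\eta$ increase to $1$ on $\{|x|>\rho+1\}$, we obtain $\nabla^2d\in L^2(\R^2)$.\qed

\section{Overview of the linear theory}\label{app:lin}

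\subsection{Interpolation}
For $w=(v,e)\in X_1$, the inequalities of Ladyzhenskaya and Agmon give
\begin{equation}\label{interp}
\|(v,\nabla e)\|_4^2\le C\|w\|_{X_0}\|w\|_{X_1},\qquad \|e\|_\infty^2\le C\|w\|_{X_{-1}}\|w\|_{X_1}.
\end{equation}
The space $C^1([0,T];X_1)$ is dense in $\bE_2(T)$, and
\begin{equation}\label{trace}
\bE_2(T)\subset C([0,T];X_0)\cap H^{1/2}(0,T;X_0),
\end{equation}
see \cite[Chapter 1]{LM}. On $\bE^0_2(T)$, the embedding into $C([0,T];X_0)$ has norm bounded independently of $T$.

\subsection{Maximal regularity}
Let $\cA(v,e)=(v-\Delta v,\,e-\Delta e)$, the first component being read in $\mathsf V'$. This operator is self-adjoint on $X_{-1}$ and satisfies $\cA\ge1$. Its domain is $X_1$, and the domain of $\cA^{1/2}$ is $X_0$. By the spectral theorem, $e^{-t\cA}$ maps $X_0$ into $\bE_2(T)$, and
\begin{equation}\label{semi}
\|e^{-t\cA}f\|_{X_j}\le Ct^{-(j+1)/2}\|f\|_{X_{-1}},\qquad j=-1,0,1 .
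\end{equation}
By de Simon's theorem \cite{dS}, $\partial_t+\cA$ is an isomorphism from $\bE^0_p(T)$ onto $L^p(0,T;X_{-1})$ for $1<p<\infty$. The bounds are uniform in $T$ and in $p\in[\frac43,4]$.

\subsection{Elliptic systems}
We use three classical facts, see \cite{Gi,Mor}.

\emph{Difference quotients.} Let $e\in H^1_0$, assume that $\nabla e$ and $\nabla d$ are in $L^4$ near the support of $e$, and let $\Div(A(d)\nabla e)\in L^2$. Then $e\in H^2$ and
\begin{equation}\label{H2}
\|e\|_{H^2}\le C\Big(\|\Div(A(d)\nabla e)\|_2+\big\||\nabla d||\nabla e|\big\|_2+\|e\|_{H^1}\Big).
\end{equation}
The constant depends only on $\Omega$, the ellipticity of $A$ and $\|A\|_{C^1}$, and not on $d$. Indeed, in Nirenberg's proof one flattens the boundary, takes tangential difference quotients, and recovers the second normal derivative from the equation. Derivatives of $A(d)$ occur only in products with $\nabla e$, and these products converge in $L^2$.

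\emph{Gehring's lemma.} Let $0\le f\in L^2(B_*)$ and $0\le f_0\in L^2(B_*)$. Suppose that
\[
\fint_{B_\rho}f^2\le C\Big(\fint_{B_{4\rho}}f\Big)^2+C\fint_{B_{4\rho}}f_0\qquad\text{for all }B_{4\rho}\subset B_* .
\]
Then $f\in L^s_{\rm loc}(B_*)$ for some $s>2$.

\emph{Continuous coefficients.} Let $a$ be continuous and positive definite on $\overline\Omega$. Let $1<s<2$ and $s^*=2s/(2-s)$. If $e\in H^1_0$ solves $\Div(a\nabla e)=f+\Div F$, with $f\in L^s_{\rm loc}(\overline\Omega)$ and $F\in L^{s^*}_{\rm loc}(\overline\Omega)$, then $\nabla e\in L^{s^*}_{\rm loc}(\overline\Omega)$.

\end{document}
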